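\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kpg}{\K_{par}G}
\newcommand{\WU}{W\otimes_{\K H}U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Partial cohomology and coarse cohomology]{Partial cohomology, coarse cohomology and the dimension of the partial group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves, Dokuchaev and Kochloukova computed the partial homology and cohomology of a group $G$ with coefficients in the $\kpg$-modules attached to the components of the groupoid $\Gamma(G)$ with finitely many vertices. We compute them for all components. The cohomology is the equivariant coarse cohomology of a subset of $G$, and it reduces to the cohomology of the stabilizer exactly when the number of vertices is finite. For countably infinite $G$ with $cd_{\K}(G)<\infty$, the highest degree in which this reduction fails is $cd_{\K}(G)$. We also find the flat and projective dimensions of these modules, and deduce that $\kpg$ has global dimension $hd_{\K}(G)+n+1$ when $|G|=\aleph_n$.
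\end{abstract}

\maketitle

\section{Introduction}

Partial actions and partial representations of groups originate in the theory of $C^*$-algebras (see \cite{Exel}). The partial representations of a group $G$ over a field $\K$ are the modules over the partial group algebra $\kpg$, which Dokuchaev, Exel and Piccione \cite{DEP} studied by means of a groupoid $\Gamma(G)$. The vertices of $\Gamma(G)$ are the subsets $A\subseteq G$ that contain $1$, and each $a\in A$ gives an arrow from $A$ to $a^{-1}A$. Let $\Delta$ be the connected component of $A$ and let $H=\{h\in G\mid hA=A\}$ be its stabilizer. The arrows starting at $A$ span a $\kpg$-$\K H$-bimodule $W$. By a theorem of Dokuchaev and Zhukavets \cite{DZh}, every finite dimensional irreducible or indecomposable $\kpg$-module has the form $\WU$, where $\Delta$ has finitely many vertices. The remaining components give irreducible modules of infinite dimension.

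Alvares, Alves and Redondo \cite{AAR} defined the partial cohomology of $G$ as $H^i_{par}(G,V)=\Ext^i_{\kpg}(B,V)$, where $B$ is a commutative subalgebra of $\kpg$ that plays the role of the trivial module. Alves, Dokuchaev and Kochloukova introduced the homology $H_i^{par}(G,V)=\Tor_i^{\kpg}(B,V)$. Their main result \cite[Thm.~A]{ADK} says that, if $\Delta$ has finitely many vertices, then for every left $\K H$-module $U$ we have $H_i^{par}(G,\WU)\simeq H_i(H,U)$ and
\begin{equation}\label{old}
H^i_{par}(G,\WU)\simeq H^i(H,U).
\end{equation}

Later Jerez \cite{Jerez} showed that the partial homology of any module is the ordinary homology of its globalization. For cohomology he obtained a spectral sequence, which collapses when $G$ is countable, and he deduced that $cd^{par}_{\K}(G)=cd_{\K}(G)$ for countable $G$. The coefficients in his cohomological formula form a module of homomorphisms out of the globalization of $\kpg$.

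In this paper we remove the finiteness hypothesis from \cite[Thm.~A]{ADK}. The answer is an equivariant form of Roe's coarse cohomology \cite{Roe}. For a finite set $E\subseteq G$, call a tuple $(a_0,\dots,a_i)$ \emph{$E$-small} if $a_j^{-1}a_l\in E$ for all $j,l$. Let $CX^i_H(A,U)$ be the space of $H$-equivariant functions $A^{i+1}\to U$ which, for every finite $E$, are non-zero on only finitely many $H$-orbits of $E$-small tuples. These spaces form a complex under the simplicial coboundary $\delta$. We write $HX^i_H(A,U)$ for its cohomology.

\medskip
{\bf Theorem A} {\it Let $G$ be any group, $\Delta$ any connected component of $\Gamma(G)$ and $A$ a vertex of $\Delta$ with stabilizer $H$. For every left $\K H$-module $U$ and every $i\geq0$,
$$H^i_{par}(G,\WU)\simeq HX^i_H(A,U)\quad\hbox{and}\quad H_i^{par}(G,\WU)\simeq H_i(H,U).$$
The isomorphism \eqref{old} holds for all $i$ and $U$ if and only if $\Delta$ has finitely many vertices.}
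\medskip

The new part is the cohomological one, as the homological part can also be obtained from \cite{Jerez}. The closest results on the coarse side are the identification of $H^*(G,\K G)$ with the coarse cohomology of a countable group $G$ (see \cite{Margolis}) and the Shapiro lemma of Heim and Thomas \cite[Thm.~B]{HT}. The latter expresses the coarse cohomology of a space coarsely embedded in a finitely generated group as ordinary cohomology of that group. Theorem A is proved in Section \ref{sec-A}.

In Section \ref{sec-B} we use Theorem A to find the degrees in which \eqref{old} survives for all components.

\medskip
{\bf Theorem B} {\it Let $G$ be a countably infinite group with $d=cd_{\K}(G)<\infty$, and let $1\leq i\leq d$. Suppose that $i\in\{1,2,d\}$ or that $G$ has straight finite decomposition complexity. Then there is a vertex $A$ with $H=1$ for which the irreducible $\kpg$-module $W$ satisfies $H^i_{par}(G,W)\neq0$. If $i<d$, this space can be made infinite dimensional.}
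\medskip

For $i>d$ both sides of \eqref{old} vanish, by \cite{Jerez}. Hence \eqref{old} holds for all $\Delta$, all $U$ and all $i\geq m$ if and only if $m>cd_{\K}(G)$. If $d\leq3$, or if $G$ has straight finite decomposition complexity, then \eqref{old} fails in each of the degrees $0,1,\dots,d$. The groups with this property include all countable linear groups, all countable elementary amenable groups and all countable groups of finite asymptotic dimension \cite{GTY,DZ}.

For components with finitely many vertices, \cite[\S6]{ADK} shows that $\K\Delta$, which is a direct sum of copies of $W$, is flat but is not projective when $G$ is infinite. In Section \ref{sec-C} we obtain the exact flat dimension $\fd$ and projective dimension $\pd$ for all components. Here $n\geq0$ is an integer.

\medskip
{\bf Theorem C} {\it Let $A$ be any vertex of $\Gamma(G)$ and let $U\neq0$ be a left $\K H$-module. Then $\fd_{\kpg}(\WU)=\fd_{\K H}(U)$. If $|G|=\aleph_n$ and $\dim_{\K}U\leq\aleph_n$, then
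$$\pd_{\kpg}(\WU)=\fd_{\K H}(U)+n+1.$$
If $|G|\geq\aleph_\omega$, then $\pd_{\kpg}(\WU)=\infty$.}
\medskip

The condition on $\dim_{\K}U$ holds for every finitely generated $U$. Write $hd_{\K}(G)=\fd_{\K G}(\K)$ for the homological dimension of $G$.

\medskip
{\bf Corollary D} {\it For every group $G$ the weak global dimension of $\kpg$ is $hd_{\K}(G)$. The global dimension of $\kpg$ is $hd_{\K}(G)+n+1$ if $|G|=\aleph_n$, and it is infinite if $|G|\geq\aleph_\omega$.}
\medskip

Thus $\kpg$ has global dimension exactly $2$ when $G\neq1$ is a countable free group. For the algebras of second countable semi-saturated partial actions of free groups, the upper bound $2$ is due to Steinberg \cite{St26}.

Theorem B leaves open the degrees $3\leq i<d$ for groups without straight finite decomposition complexity. We have not been able to settle this case.

\medskip
{\bf Question E} {\it Does the conclusion of Theorem B hold for all $1\leq i\leq d$ and all countably infinite groups with $d=cd_{\K}(G)<\infty$?}

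\section{Notation and preliminary results}

Throughout, $\K$ is a field, $R=\kpg$, and unadorned tensor products are over $\K$.

\subsection{The partial group algebra}

The algebra $R$ has generators $[g]$, $g\in G$, and relations $[1]=1$, $[g][h][h^{-1}]=[gh][h^{-1}]$ and $[g^{-1}][g][h]=[g^{-1}][gh]$. We use the following standard facts (see \cite{Exel}, \cite[Thm.~6.9]{DE} and \cite[\S2.1]{ADK}). The elements $e_g=[g][g^{-1}]$ are commuting idempotents, and
$$[g]e_h=e_{gh}[g],\qquad [g][h]=e_g[gh]=[gh]e_{h^{-1}},\qquad e_g[g]=[g]=[g]e_{g^{-1}}.$$
They generate the subalgebra $B$, which has as a basis the products of distinct $e_g$ with $g\neq1$. We have $R=\bigoplus_gB[g]=\bigoplus_g[g]B$. The maps $Be_g\to B[g]$, $b\mapsto b[g]$, and $Be_{g^{-1}}\to[g]B$, $b\mapsto[g]b$, are bijective. The algebra $B$ is a left $R$-module via $[g]\cdot b=[g]b[g^{-1}]$ and a right $R$-module via $b\cdot[g]=[g^{-1}]b[g]$.

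Let $X\subseteq\{0,1\}^G$ be the compact space of vertices of $\Gamma(G)$. For a closed set $Z\subseteq X$, let $\mathcal C(Z)$ be the algebra of locally constant functions $Z\to\K$. We identify $B$ with $\mathcal C(X)$ by viewing $e_g$ as the indicator function of $\{C\in X\mid g\in C\}$. Checking on products of the $e_h$, we get
\begin{equation}\label{conj}
([g]b[g^{-1}])(C)=\begin{cases}b(g^{-1}C)&\hbox{if }g\in C,\\0&\hbox{otherwise.}\end{cases}
\end{equation}
Each $\mathcal C(Z)$ is a quotient of $B$. We write $\K_A$ for $\mathcal C(\{A\})$. Since $B$ is von Neumann regular, every $B$-module is flat.

If $V$ is a left $R$-module and $M$ is a left $\K G$-module, then $V\otimes M$ is an $R$-module via $[g](v\otimes m)=[g]v\otimes gm$. Here $B$ acts on the first factor only. We use the same construction for right modules.

\subsection{The bimodule $W$}

Fix a vertex $A$ with stabilizer $H$. Then $A$ is a union of cosets $Ha$, and $Ha\mapsto a^{-1}A$ is a bijection from $H\backslash A$ onto the set of vertices of $\Delta$. Put
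$$W=R\otimes_B\K_A=\bigoplus_{g\in G}[g]B\otimes_B\K_A.$$
The elements $w_a=[a^{-1}]\otimes1$ with $a\in A$ form a basis of $W$, and $[a^{-1}]\otimes1=0$ for $a\notin A$. Hence, for $g\in G$ and $b\in B$,
\begin{equation}\label{W}
[g]w_a=\begin{cases}w_{ag^{-1}}&\hbox{if }ag^{-1}\in A,\\0&\hbox{otherwise,}\end{cases}
\qquad bw_a=b(a^{-1}A)\,w_a.
\end{equation}
The rule $w_ah=w_{h^{-1}a}$ makes $W$ an $R$-$\K H$-bimodule. It is free over $\K H$. It is flat over $R$, because $\K_A$ is flat over $B$. We may identify $w_a$ with the arrow $(A,a^{-1})$. If $\Delta$ has $m<\infty$ vertices, this identifies $W$ with the first column of $\K\Delta\simeq M_m(\K H)$, which is the elementary bimodule of \cite{ADK}.

The next lemma is a special case of a known fact on induction from isotropy groups \cite{St10}.

\begin{lemma}\label{irred}
If $U$ is an irreducible $\K H$-module, then $\WU$ is an irreducible $R$-module. In particular, $W$ is irreducible if $H=1$.
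\end{lemma}

\begin{proof}
We have $\WU=\bigoplus_{Ha}w_a\otimes U$, and $B$ acts on the summands by distinct characters. So a non-zero submodule contains some $w_a\otimes u\neq0$, and hence $[a]w_a\otimes u=w_1\otimes u$. Since $[h]w_1\otimes u=w_1\otimes hu$ for $h\in H$, it contains $w_1\otimes U$, which generates $\WU$.
\end{proof}

\subsection{Results from homological algebra}

In Section \ref{sec-C} we need the following two theorems of Osofsky. The case $n=0$ of part a) is due to Jensen.

\begin{theorem}\label{osofsky}
a) {\rm\cite[\S1]{Os68}} Over any ring, a flat module that has a presentation with at most $\aleph_n$ generators and relations has projective dimension at most $n+1$.

b) {\rm\cite{Os70}} Let $\{f_c\}$ be a family of $\aleph_n$ commuting idempotents of a ring such that $\prod_{c\in S}f_c\prod_{c\in S'}(1-f_c)\neq0$ for all disjoint finite index sets $S,S'$. Then the one-sided ideal that they generate has projective dimension $n$.
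\end{theorem}

A tower $M_0\leftarrow M_1\leftarrow\cdots$ of vector spaces is \emph{Mittag-Leffler} if for each $r$ the images of the maps $M_s\to M_r$ stabilize. It is \emph{pro-zero} if for each $r$ these images are eventually zero. A Mittag-Leffler tower has $\varprojlim^1=0$. If it also has zero limit, then it is pro-zero, since the stable images form a tower of surjections with the same limit. The next lemma is the linear version of a result of Gray \cite{Gray}.

\begin{lemma}\label{gray}
A tower of vector spaces of at most countable dimension with $\varprojlim^1=0$ is Mittag-Leffler.
\end{lemma}

\begin{proof}
Fix $r$ and let $I_s$ be the image of $M_s\to M_r$. As $\varprojlim^1$ is right exact on towers, $\varprojlim^1I_s=0$. Hence $M_r\to\varprojlim M_r/I_s$ is onto. If the $I_s$ did not stabilize, the target would contain a copy of $\K^{\N}$, which has uncountable dimension.
\end{proof}

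\section{Partial cohomology versus coarse cohomology}\label{sec-A}

For a right $R$-module $N$ put $N_A=N\otimes_RW=N\otimes_B\K_A$. Since $w_1h=[h]w_1$, the right action of $h\in H$ on $N_A$ is $(x\otimes1)h=x[h]\otimes1$. In particular, $B_A$ is the trivial module $\K$, because $1\cdot[h]=e_{h^{-1}}$ takes the value $1$ at $A$. The following argument is that of \cite[Thm.~3.1]{ADK}.

\begin{prop}\label{tor}
For every right $R$-module $N$ and every left $\K H$-module $U$,
$$\Tor^R_i(N,\WU)\simeq\Tor_i^{\K H}(N_A,U).$$
\end{prop}

\begin{proof}
Let $F_\bullet$ be a free resolution of $U$. As $W$ is flat on both sides, $W\otimes_{\K H}F_\bullet$ is a flat resolution of $\WU$ over $R$. Applying $N\otimes_R-$ gives $N_A\otimes_{\K H}F_\bullet$.
\end{proof}

For cohomology we use the bar resolution of $B$ (compare \cite{DKhS}), written in homogeneous coordinates. For $y=(y_0,\dots,y_i)\in G^{i+1}$ put $e_y=e_{y_0}\cdots e_{y_i}$, and let $d_jy$ be the tuple $y$ with $y_j$ omitted. Set $P_{-1}=B$ and
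$$P_i=\bigoplus_{y\in G^{i+1}}Be_y\otimes y\ \subseteq\ B\otimes\K[G^{i+1}],\qquad
\partial(b\otimes y)=\sum_j(-1)^jb\otimes d_jy.$$
Each $P_i$ is an $R$-submodule, since $[g]e_y[g^{-1}]=e_{gy}e_g$, and $\partial$ is $R$-linear. Let $T_i=\{x\in G^{i+1}\mid x_0=1\}$.

\begin{lemma}\label{resolution}
The complex $P_\bullet$ is a projective resolution of $B$. More precisely, the maps $Re_x\to P_i$, $r\mapsto r(e_x\otimes x)$, give an isomorphism $\bigoplus_{x\in T_i}Re_x\simeq P_i$.
\end{lemma}

\begin{proof}
As $e_1=1$, the map $b\otimes y\mapsto b\otimes(1,y)$ is a contracting homotopy of the augmented complex. Let $x\in T_i$. Then $Re_x=\bigoplus_gBe_{gx}[g]$ and $Be_{gx}\subseteq Be_g$. For $b\in Be_{gx}$ we have
\begin{equation}\label{gen}
b[g](e_x\otimes x)=b\otimes gx.
\end{equation}
So $Re_x$ is mapped isomorphically onto $\bigoplus_gBe_{gx}\otimes gx$. Finally, every $y\in G^{i+1}$ is uniquely of the form $gx$ with $g\in G$ and $x\in T_i$.
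\end{proof}

\begin{theorem}\label{complexes}
The complexes $\Hom_R(P_\bullet,\WU)$ and $CX^\bullet_H(A,U)$ are isomorphic.
\end{theorem}

\begin{proof}
Let $V$ be the space of $H$-equivariant functions $f:A\to U$ that are supported on finitely many cosets $Ha$. We identify $\WU$ with $V$ by sending $w_a\otimes u$ to the function supported on $Ha$ with value $u$ at $a$. By \eqref{W},
$$(bf)(a)=b(a^{-1}A)f(a),\qquad([g]f)(a)=f(ag),$$
where $f(ag)$ is read as $0$ if $ag\notin A$. Thus $e_xV$ consists of the $f\in V$ supported on $\{a\in A\mid ax\in A^{i+1}\}$.

By Lemma \ref{resolution}, a homomorphism $F:P_i\to V$ is the same thing as an arbitrary family of elements $f_x=F(e_x\otimes x)\in e_xV$, $x\in T_i$. Every tuple in $A^{i+1}$ is uniquely of the form $ax$ with $a\in A$ and $x\in T_i$. We can therefore encode the family by the $H$-equivariant function
$$\varphi_F:A^{i+1}\to U,\qquad\varphi_F(ax)=f_x(a).$$
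The only constraint on $\varphi_F$ is that, for each $x$, it is non-zero on finitely many $H$-orbits of tuples $ax$. For fixed $x$, all tuples $ax$ are $E$-small for a single finite set $E$. For fixed $E$, only finitely many $x$ occur among the $E$-small tuples. Hence $F\mapsto\varphi_F$ is a linear bijection onto $CX^i_H(A,U)$.

It remains to compare the differentials. Let $y=gx$ with $x\in T_i$, let $b\in Be_y$, and let $a\in A$ satisfy $ay\in A^{i+1}$. Then $ag\in A$, and \eqref{gen} gives
$$F(b\otimes y)(a)=(b[g]f_x)(a)=b(a^{-1}A)f_x(ag)=b(a^{-1}A)\varphi_F(ay).$$
Now let $x\in T_{i+1}$ and $ax\in A^{i+2}$. Then $e_x(a^{-1}A)=1$, so
$$\varphi_{F\partial}(ax)=\sum_j(-1)^jF(e_x\otimes d_jx)(a)=\sum_j(-1)^j\varphi_F(d_j(ax))=(\delta\varphi_F)(ax),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem A]
The two isomorphisms follow from Theorem \ref{complexes} and from Proposition \ref{tor} with $N=B$.

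Suppose that $H\backslash A$ is finite. Then for each finite $E$ there are finitely many $H$-orbits of $E$-small tuples in $A^{i+1}$, so $CX^i_H(A,U)=\Hom_{\K H}(\K[A^{i+1}],U)$. Since $H$ acts freely on $A$, the complex $\K[A^{\bullet+1}]$ is a free resolution of $\K$ over $\K H$, and \eqref{old} follows.

Suppose that $H\backslash A$ is infinite. A cocycle of degree $0$ is a constant function on $A$, and the support condition forces it to vanish. Thus $H^0_{par}(G,W\otimes_{\K H}\K)=0$, whereas $H^0(H,\K)=\K$.
\end{proof}

For irreducible modules the failure cannot be repaired by choosing another subgroup.

\begin{cor}
Every infinite group $G$ has an irreducible $\kpg$-module $V$ for which no subgroup $L$ and irreducible $\K L$-module $U$ satisfy both $H_0^{par}(G,V)\simeq H_0(L,U)$ and $H^0_{par}(G,V)\simeq H^0(L,U)$.
\end{cor}

\begin{proof}
Take $A=G\setminus\{g\}$ with $g\neq1$. Then $H=1$, so $V=W$ is irreducible, $H_0^{par}(G,V)=\K$ and $H^0_{par}(G,V)=0$. An irreducible $U$ with $H_0(L,U)\neq0$ is trivial, and then $H^0(L,U)\neq0$.
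\end{proof}

\section{Proof of Theorem B}\label{sec-B}

In this section $G$ is countably infinite and $d=cd_{\K}(G)<\infty$. Fix a left invariant integer valued metric $\rho$ on $G$ with finite balls. For a non-empty set $A\subseteq G$ and a vector space $U$, let $HX^i(A,U)$ be defined as in the Introduction with the trivial group in place of $H$. Put $HX^i(A)=HX^i(A,\K)$. The cochains, which we call \emph{coarse}, are the functions that for each $r$ are non-zero on finitely many tuples of diameter at most $r$.

These spaces do not change when $A$ is translated on the left. By Theorem A and Lemma \ref{irred}, it therefore suffices to find a non-empty set $A$ with trivial stabilizer such that $HX^i(A)$ is non-zero, and infinite dimensional if $i<d$.

\subsection{The top degree}

Let $C^j_r$ be the space of finitely supported $\K$-valued functions on the tuples in $G^{j+1}$ of diameter at most $r$. Let $M^j_r$ be the $j$-th cohomology of the complex $C^\bullet_r$. The coarse complex of $G$ with coefficients in $U$ is the limit of the complexes $C^\bullet_r\otimes U$ under the surjective restriction maps. So there is an exact sequence \cite[Thm.~3.5.8]{Weibel}
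\begin{equation}\label{milnor}
0\to{\varprojlim}^1(M^{j-1}_r\otimes U)\to HX^j(G,U)\to\varprojlim(M^j_r\otimes U)\to0.
\end{equation}
A $G$-equivariant map $G^{j+1}\to\K G\otimes U$ is determined by taking the coefficient of $1\in G$. The functions $G^{j+1}\to U$ obtained in this way are those with finite support on each $G$-orbit, that is, the coarse cochains. This gives the well known isomorphism
\begin{equation}\label{groupring}
HX^j(G,U)\simeq H^j(G,\K G\otimes U).
\end{equation}

\begin{prop}\label{top}
We have $HX^d(G)\neq0$, and $HX^d(G\setminus\{g\})\neq0$ for every $g\neq1$.
\end{prop}

\begin{proof}
Suppose that $HX^d(G)=0$. By \eqref{groupring}, $HX^{d+1}(G)=0$ as well. Then \eqref{milnor} and Lemma \ref{gray} show that the towers $M^{d-1}$ and $M^d$ are Mittag-Leffler and that $M^d$ has zero limit. So $M^d$ is pro-zero. Both properties are preserved by $-\otimes U$. Hence $H^d(G,\K G\otimes U)=0$ for all $U$. The right exact functor $H^d(G,-)$ then vanishes on free modules, and so on all modules. This contradicts $d=cd_{\K}(G)$.

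Let $\pi:G\to G\setminus\{g\}$ send $g$ to $1$ and fix all other points. This map is finite-to-one and moves points a bounded distance. So $\pi^*$ preserves coarse cochains, and so does the prism operator
$$(h\varphi)(a_0,\dots,a_{j-1})=\sum_l(-1)^l\varphi(a_0,\dots,a_l,\pi a_l,\dots,\pi a_{j-1}).$$
The operator $h$ is a homotopy between the identity and the composite of restriction with $\pi^*$. Hence $HX^d(G)$ embeds in $HX^d(G\setminus\{g\})$.
\end{proof}

\subsection{Filling a cycle on its own vertices}

A \emph{$k$-chain} is a finite $\K$-linear combination of tuples in $G^{k+1}$. A $0$-cycle is a $0$-chain whose coefficients add up to zero. We write $v(c)$ for the set of entries of the tuples that occur in a chain $c$. We say that $c$ has \emph{width at most $r$} if all these tuples have diameter at most $r$. A non-zero cycle $z$ is the boundary of its cone from any point of $v(z)$, but the width of the cone may be large.

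\begin{definition}
Let $k\geq0$. The group $G$ satisfies $(F_k)$ if for every $r$ there is $r'\geq r$ with the following property: every $k$-cycle $z$ of width at most $r$ is the boundary of a chain $b$ of width at most $r'$ with $v(b)\subseteq v(z)$.
\end{definition}

\begin{lemma}\label{construct}
If $(F_k)$ fails, then there is a set $A\subseteq G$ with trivial stabilizer such that $HX^{k+1}(A)$ is infinite dimensional.
\end{lemma}

\begin{proof}
There are $r$ and $k$-cycles $z_1,z_2,\dots$ of width at most $r$ such that $z_m$ bounds no chain of width at most $m$ with vertices in $A_m=v(z_m)$. This property is preserved if $z_m$ is translated on the left.

Write $G\setminus\{1\}=\{g_1,g_2,\dots\}$. We translate the $z_m$ and choose points $x_m$ by induction on $m$. Let $S_m=\bigcup_{l<m}(A_l\cup\{x_l,g_lx_l\})$. Translate $z_m$ so that $A_m$ is at distance more than $m$ from $S_m$. Then choose $x_m$ so that both $x_m$ and $g_mx_m$ are at distance more than $m$ from $S_m\cup A_m$. Each condition excludes only finitely many choices. Put
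$$A=\bigcup_m(A_m\cup\{x_m\}).$$
Since $x_m\in A$ and $g_mx_m\notin A$ for all $m$, the stabilizer of $A$ is trivial.

Call $A_m$ and $\{x_m\}$ the blocks of index $m$. A block of index $m$ is at distance more than $m$ from every other block. Hence, for each $s$, all but finitely many tuples in $A^{k+2}$ of diameter at most $s$ lie in a single block of index at least $s$.

By the choice of $z_m$, there is $\varphi_m:A_m^{k+1}\to\K$ such that $\varphi_m(z_m)=1$ and $\delta\varphi_m$ vanishes on the tuples in $A_m^{k+2}$ of diameter at most $m$. Given a sequence $\lambda=(\lambda_m)$ in $\K$, let $\varphi_\lambda:A^{k+1}\to\K$ be equal to $\lambda_m\varphi_m$ on each $A_m^{k+1}$ and to zero elsewhere. By the previous paragraph, $\delta\varphi_\lambda$ is a coarse cocycle.

Suppose that $\delta\varphi_\lambda=\delta\psi$ with $\psi$ coarse. Evaluating on a cone over $z_m$ gives $\lambda_m=\psi(z_m)$. The $z_m$ have width at most $r$ and disjoint vertex sets, so $\psi(z_m)=0$ for large $m$. Thus the kernel of the linear map $\lambda\mapsto[\delta\varphi_\lambda]\in HX^{k+1}(A)$ contains only finitely supported sequences, and its image is infinite dimensional.
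\end{proof}

\begin{lemma}\label{prozero}
Let $j\geq1$. If $(F_{j-1})$ and $(F_j)$ hold, then the tower $M^j$ is pro-zero.
\end{lemma}

\begin{proof}
Given $r$, let $r'$ be provided by $(F_{j-1})$, and let $r''$ be provided by $(F_j)$ applied to $r'$. Let $\varphi\in C^j_{r''}$ be a cocycle. It vanishes on all $j$-cycles of width at most $r'$. Let $S$ be the finite set of entries of the tuples in its support.

Suppose that $c$ is a $j$-chain of width at most $r$ with $v(\partial c)\cap S=\varnothing$. Then $\partial c=\partial b$, where $b$ has width at most $r'$ and $v(b)\cap S=\varnothing$. So $\varphi(c)=\varphi(c-b)+\varphi(b)=0$.

It follows that there is a linear form $\psi$ on the $(j-1)$-chains of width at most $r$ which vanishes on the tuples that avoid $S$ and satisfies $\psi(\partial c)=\varphi(c)$ for all $c$ of width at most $r$. Then $\psi\in C_r^{j-1}$, and $\delta\psi$ is the restriction of $\varphi$. Hence $M^j_{r''}\to M^j_r$ is zero.
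\end{proof}

\subsection{Decomposition complexity}

A family of subsets of $G$ is \emph{$s$-disjoint} if its distinct members are at distance more than $s$. Following Dranishnikov and Zarichnyi \cite{DZ}, $G$ has \emph{straight finite decomposition complexity} if for every sequence $0<s_1<s_2<\cdots$ there are families $\mathcal V_0=\{G\},\mathcal V_1,\dots,\mathcal V_m$ of subsets of $G$ such that

1) for $1\leq j\leq m$, each $Y\in\mathcal V_{j-1}$ is a union $Y^0\cup Y^1$, where each $Y^\epsilon$ is the union of an $s_j$-disjoint subfamily of $\mathcal V_j$;

2) the members of $\mathcal V_m$ have uniformly bounded diameter.

\noindent The next proof adapts the splitting argument that Goldfarb used for weak coherence \cite{Goldfarb}. We write $N_t(Y)$ for the closed $t$-neighbourhood of $Y$.

\begin{lemma}\label{propagate}
If $G$ has straight finite decomposition complexity, then $(F_k)$ implies $(F_{k+1})$.
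\end{lemma}

\begin{proof}
Given $r$, put $r_0=r$ and $t_0=0$. For $j\geq1$ let $r_j$ be provided by $(F_k)$ applied to $r_{j-1}$, and put $t_j=t_{j-1}+r_{j-1}$ and $s_j=2t_j+r_j+j$. Choose $\mathcal V_0,\dots,\mathcal V_m$ for the sequence $(s_j)$.

Let $z$ be a $(k+1)$-cycle of width at most $r$. We claim that, for each $j\leq m$, the cycle $z$ is a finite sum of cycles $y$ of width at most $r_j$, each of which satisfies $v(y)\subseteq v(z)\cap N_{t_j}(Y)$ for some $Y\in\mathcal V_j$.

This is clear for $j=0$. Let $y$ and $Y=Y^0\cup Y^1$ occur at stage $j-1$. Write $y=y^0+y^1$, where $y^0$ collects the tuples whose first entry lies in $N_{t_{j-1}}(Y^0)$. Then $v(y^\epsilon)\subseteq v(z)\cap N_{t_j}(Y^\epsilon)$. By $(F_k)$, the cycle $\partial y^0=-\partial y^1$ is the boundary of a chain $b$ of width at most $r_j$ with $v(b)\subseteq v(y^0)\cap v(y^1)$. So $y$ is the sum of the cycles $y^0-b$ and $y^1+b$. They have width at most $r_j$, and their vertices lie in $v(z)\cap N_{t_j}(Y^0)$ and $v(z)\cap N_{t_j}(Y^1)$ respectively.

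The $t_j$-neighbourhoods of the members of $\mathcal V_j$ that make up $Y^\epsilon$ are more than $r_j$ apart. Hence each of the two cycles is a sum of cycles lying in single neighbourhoods. This proves the claim.

At stage $m$ the diameters of the sets $v(y)$ are bounded independently of $z$. Coning off each non-zero $y$ from one of its vertices gives the filling required by $(F_{k+1})$.
\end{proof}

For $k=1$ the geometric hypothesis is automatic. The argument is a variant of one by Fujiwara and Whyte \cite{FW}.

\begin{lemma}\label{F1}
If $(F_1)$ holds, then for each $r\geq1$ the group $G$ is covered by two $r$-disjoint families of sets of uniformly bounded diameter. In particular, $G$ has straight finite decomposition complexity.
\end{lemma}

\begin{proof}
Let $r'$ be provided by $(F_1)$. Make $G$ a graph by joining distinct points at distance at most $r$. As $\rho$ is left invariant and has finite balls, there is $s\geq1$ such that any two points of one component at distance at most $r'$ are joined by a path of length at most $s$. Choose a base point in each component, and let the \emph{level} of a point be its graph distance to the base point. Call the components of the subgraphs induced on the levels \emph{pieces}. The pieces of even level form an $r$-disjoint family, and so do those of odd level. It remains to bound their diameters.

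Let $x\neq y$ be joined by a path $\gamma$ inside level $l$, so that $l\geq1$. Let $\alpha$ and $\beta$ be shortest paths from the base point to $x$ and $y$, with penultimate vertices $x'$ and $y'$. The $1$-cycle $z=\alpha+\gamma-\beta$ equals $\partial b$, where $b$ has width at most $r'$ and $v(b)\subseteq v(z)$. Write $z=z_1+z_2$ and $b=b_1+b_2$, where $z_1$ and $b_1$ collect the tuples that meet level $l$. Put
$$c=z_2-\partial b_2=\partial b_1-z_1.$$
By the first expression, the vertices of $c$ lie on $\alpha$ or $\beta$ and have level less than $l$. By the second, they have level at least $l-s$. So $|v(c)|\leq2s$. Since $\partial c=\partial z_2=(x')-(y')$, the points $x'$ and $y'$ are equal or are connected by the pairs that occur in $c$. Hence $\rho(x,y)\leq2sr'+2r$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The set $G\setminus\{g\}$ has trivial stabilizer, so Proposition \ref{top} settles the case $i=d$. Let $1\leq i<d$. By Lemma \ref{construct} it is enough to show that $(F_{i-1})$ fails. For $i=1$ this is clear, because the cycles $(x)-(y)$ have width $0$ and $G$ is unbounded.

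Let $i\geq2$ and suppose that $(F_{i-1})$ holds. Then $G$ has straight finite decomposition complexity, either by hypothesis or, if $i=2$, by Lemma \ref{F1}. Lemma \ref{propagate} gives $(F_{d-2})$, $(F_{d-1})$ and $(F_d)$. By Lemma \ref{prozero} the towers $M^{d-1}$ and $M^d$ are pro-zero. Then $HX^d(G)=0$ by \eqref{milnor}, contrary to Proposition \ref{top}.
\end{proof}

\section{Flat and projective dimensions of $\kpg$-modules}\label{sec-C}

We return to an arbitrary group $G$, a vertex $A$ with stabilizer $H$ and a left $\K H$-module $U\neq0$.

\subsection{Flat dimension}

\begin{lemma}\label{fd}
If $0\leq j\leq\fd_{\K H}(U)$ is an integer, then there is a right $\K G$-module $M$ with $\Tor_j^R(B\otimes M,\WU)\neq0$. Moreover, $\fd_R(\WU)=\fd_{\K H}(U)$.
\end{lemma}

\begin{proof}
Choose a right $\K H$-module $M_0$ with $\Tor_j^{\K H}(M_0,U)\neq0$ and put $M=M_0\otimes_{\K H}\K G$. The $\K H$-module $(B\otimes M)_A\simeq B_A\otimes M\simeq M$ has $M_0$ as a direct summand. Both statements now follow from Proposition \ref{tor}.
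\end{proof}

\begin{lemma}\label{weak}
Every left $R$-module $V$ satisfies $\fd_R(V)\leq hd_{\K}(G)$.
\end{lemma}

\begin{proof}
We first show that $V\otimes\K G$ is flat. For $t\in G$ put $p_t(v\otimes g)=e_{gt}v\otimes g$. Since $[h]e_{gt}=e_{hgt}[h]$, the $p_t$ are commuting idempotent $R$-endomorphisms of $V\otimes\K G$. Their images span it, as $p_{g^{-1}}$ fixes $v\otimes g$.

The map $R\otimes_BV\to V\otimes\K G$, $r\otimes v\mapsto r(v\otimes1)$, sends $[g]B\otimes_BV\simeq e_{g^{-1}}V$ bijectively onto $e_gV\otimes g$. So $\im p_1\simeq R\otimes_BV$, which is flat because $V$ is flat over $B$. The automorphism $v\otimes g\mapsto v\otimes gt$ carries $\im p_t$ onto $\im p_1$, so each $\im p_t$ is flat. A finite sum of these images is
$$\sum_j\im p_{t_j}=\bigoplus_j\im\Big(p_{t_j}\prod_{l<j}(1-p_{t_l})\Big),$$
and the $j$-th summand on the right is a direct summand of $\im p_{t_j}$. Thus $V\otimes\K G$ is a directed union of flat modules, and so it is flat.

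A flat $\K G$-module $F$ is a direct limit of free modules, so $V\otimes F$ is flat over $R$. Hence tensoring $V$ with a flat resolution of $\K$ over $\K G$ gives a flat resolution of $V$.
\end{proof}

\subsection{Lower bounds for the projective dimension}

The first bound uses that the vertex $A$ is a limit of points of closed invariant sets that do not contain it.

\begin{prop}\label{plusone}
If $G$ is infinite and $j=\fd_{\K H}(U)<\infty$, then $\pd_R(\WU)\geq j+1$.
\end{prop}

\begin{proof}
For $m\geq1$ put
$$Y_m=\begin{cases}\{C\in X: |C|\leq m\}&\hbox{if $A$ is infinite,}\\
\{C\in X: |G\setminus C|\leq m\}&\hbox{if $A$ is finite.}\end{cases}$$
In both cases $Y_m$ is closed, it is a union of vertex sets of components of $\Gamma(G)$, and it does not contain $A$. Moreover, $\bigcup_mY_m$ is dense in $X$. By \eqref{conj}, $\mathcal C(Y_m)$ is a quotient of the right $R$-module $B$.

Take $M$ as in Lemma \ref{fd} and put $N=B\otimes M$ and $N_m=\mathcal C(Y_m)\otimes M$. By density, the map $N\to\prod_mN_m$ is injective. Some element of $B$ vanishes on $Y_m$ and equals $1$ at $A$, so $(N_m)_A=0$. Proposition \ref{tor} gives $\Tor^R_j(N_m,\WU)=0$ for all $m$.

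Suppose that $\WU$ has a projective resolution $Q_\bullet$ with $Q_{j+1}=0$. Then $\Tor_j^R(-,\WU)$ is a subfunctor of $-\otimes_RQ_j$. The map $N\otimes_RQ\to\prod_m(N_m\otimes_RQ)$ is injective for every free module $Q$, and hence for $Q=Q_j$. Therefore $\Tor^R_j(N,\WU)$ embeds in $\prod_m\Tor_j^R(N_m,\WU)=0$. This contradicts the choice of $M$.
\end{proof}

The second bound comes from restriction to a set of vertices fixed by a subgroup. Step 3 below is the tensor product estimate of Eilenberg, Rosenberg and Zelinsky \cite{ERZ}, whose short proof we include.

\begin{prop}\label{plusn}
If $|G|\geq\aleph_n$ with $n\geq1$, and $j=\fd_{\K H}(U)<\infty$, then $\pd_R(\WU)\geq j+n+1$.
\end{prop}

\begin{proof}
We may assume that $m=\pd_R(\WU)$ is finite. Choose a right $\K H$-module $M$ with $\Tor_j^{\K H}(M,U)\neq0$. This space is the direct limit of the spaces $\Tor_j^{\K L}(M,U)$ over the finitely generated subgroups $L\leq H$. So $\Tor_j^{\K L}(M,U)\neq0$ for some such $L$.

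As $L$ is countable, there is a set $\mathcal J$ of $\aleph_n$ cosets $Lg\neq L$. Let $Z$ be the set of all $C\in X$ that satisfy $LC=C$ and agree with $A$ outside the cosets in $\mathcal J$. Then $Z$ is closed, $Z\simeq\{0,1\}^{\mathcal J}$ and $A\in Z$. Write $D=\mathcal C(Z)=B/I$ and $T=D\otimes\K L$.

\medskip
{\it Step 1.} We show that $\pd_T(\K_A\otimes U)\leq m$.

For $l\in L$ and $b\in B$, formula \eqref{conj} gives $[l]b[l^{-1}]\equiv b$ modulo $I$. In particular $e_l\equiv1$. We also have $[l]b=([l]b[l^{-1}])[l]$ and $[l][g]=e_l[lg]$. Hence, for any left $R$-module $V$, the elements $[l]$ induce an action of $L$ on $V/IV=D\otimes_BV$ that commutes with $D$. This defines a functor from $R$-modules to $T$-modules. It is exact, because $D$ is flat over $B$.

We have $R/IR=\bigoplus_gDe_g[g]$, and $e_{lg}\equiv e_g$ for $l\in L$. So the summands indexed by one coset $Lg$ form a $T$-module isomorphic to $De_g\otimes\K L$, which is projective. Thus the functor preserves projective modules.

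It sends $\WU$ to the direct sum of the spaces $w_a\otimes U$ over the cosets $Ha$ with $a^{-1}A\in Z$. These are eigenspaces of the central subalgebra $D$, so they are $T$-submodules. One of them is $w_1\otimes U\simeq\K_A\otimes U$. This completes Step 1.

\medskip
{\it Step 2.} We show that $\pd_D(\K_A)=n+1$.

For $c\in\mathcal J$ let $f_c\in D$ be the indicator function of the set of $C\in Z$ that differ from $A$ on the coset $c$. These idempotents generate the kernel of $D\to\K_A$ and satisfy the hypothesis of Theorem \ref{osofsky} b). So the kernel has projective dimension $n\geq1$, and Step 2 follows.

\medskip
{\it Step 3.} We show that $m\geq j+n+1$.

Let $Q_\bullet$ be a projective resolution of $\K_A$ over $D$, and let $F_\bullet$ be a projective resolution of $U$ over $\K L$. Then $Q_\bullet\otimes F_\bullet$ is a projective resolution of $\K_A\otimes U$ over $T$. By Step 1 it is homotopy equivalent to a complex that vanishes above degree $m$. Applying $M\otimes_{\K L}-$, we see that the same holds for the complex of $D$-modules $Q_\bullet\otimes(M\otimes_{\K L}F_\bullet)$.

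The complex of vector spaces $M\otimes_{\K L}F_\bullet$ has non-zero homology in degree $j$, so it has $\K$, placed in degree $j$, as a direct summand. Hence $Q_\bullet$, shifted by $j$, is a direct summand of $Q_\bullet\otimes(M\otimes_{\K L}F_\bullet)$. It follows that $\Ext_D^q(\K_A,-)=0$ whenever $q+j>m$. By Step 2, $n+1+j\leq m$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem C]
The statement on the flat dimension is Lemma \ref{fd}. If the flat dimension is infinite, so is the projective dimension. Otherwise, Propositions \ref{plusone} and \ref{plusn} give $\pd_R(\WU)\geq\fd_{\K H}(U)+n+1$ whenever $|G|\geq\aleph_n$. This also settles the case $|G|\geq\aleph_\omega$.

Let $|G|=\aleph_n$, so that $\dim_{\K}R=\aleph_n$. An $R$-module $V$ with $\dim_{\K}V\leq\aleph_n$ has a resolution by free modules of rank at most $\aleph_n$. If $\fd_R(V)=j<\infty$, then the $j$-th syzygy is flat, and Theorem \ref{osofsky} a) applies to it. Hence
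\begin{equation}\label{upper}
\pd_R(V)\leq\fd_R(V)+n+1.
\end{equation}
Taking $V=\WU$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary D]
The involution $[g]\mapsto[g^{-1}]$ of $R$ shows that the left and right global dimensions agree. For the lower bounds, apply Theorem C with $A=H=G$ and $U=\K$. The upper bound for the weak global dimension is Lemma \ref{weak}. By Auslander's theorem \cite[Thm.~4.1.2]{Weibel}, the global dimension is the supremum of the projective dimensions of the cyclic modules. If $|G|=\aleph_n$, these are at most $hd_{\K}(G)+n+1$, by \eqref{upper} and Lemma \ref{weak}.
\end{proof}

\end{document}
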